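\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}_2}
\newcommand{\supc}{\operatorname{sup}_{\Sigma}}
\newcommand{\infc}{\operatorname{inf}_{\Sigma}}
\newcommand{\supd}{\operatorname{sup}_{\Sigma^{*}}}
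\newcommand{\infd}{\operatorname{inf}_{\Sigma^{*}}}

\title[Reading Garside lengths of braids]{Reading Garside lengths of braids from Lawrence's representations and from finite-dimensional quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 17B37, 20F10}
\keywords{Braid group, Garside length, Lawrence's representation, quantum group, faithful representation}

\begin{document}

\begin{abstract}
We determine the degree of the matrices of Lawrence's representation $L_{n,m}$, $m\geq 2$, for every non-negative weighting of its two variables. One extreme weighting gives Ito's formula for the dual Garside length. The other gives the formula for the classical Garside length that he predicted. For even $m$ the intermediate formulae survive specialization to one variable. We deduce that the braid group representation attached to a non-trivial finite-dimensional irreducible $U_q(\fg)$-module is faithful, and measures Garside length up to constants, for every number of strands and every highest weight outside three explicit families.
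\end{abstract}
\maketitle

\section{Introduction}

Two Garside structures on the braid group $B_n$ are in common use: the classical one, built on the half twist, and the dual one of Birman, Ko and Lee \cite{bkl}. Each has a word length that is computed from two integers, the infimum and the supremum. This paper is about how these integers appear as degrees in linear representations.

The Lawrence--Krammer--Bigelow (LKB) representation has two variables $\sq$ and $\st$. Krammer \cite{kra2} proved that the degrees in $\st$ give the classical length. Ito and Wiest \cite{iw} proved that the degrees in $\sq$ give the dual length. Ito \cite{ito} extended the second result to Lawrence's representations $L_{n,m}$ for all $m\geq2$, and to tensor powers of a Verma module of $U_q(\mathfrak{sl}_2)$ whose highest weight is a free variable. He expected the remaining variable to give the classical length. Krammer had earlier asked for one theory involving both structures \cite[Section 1]{kra2}.

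In these results one variable is read while the other is treated as a coefficient. They give no information when both variables are powers of a single one, and this is what happens for finite-dimensional modules of quantum groups. We therefore study weighted degrees. For a matrix $A$ over $\Z[\sq^{\pm1},\st^{\pm1}]$ and real numbers $a,b$, let $\deg^+_{a,b}A$ and $\deg^-_{a,b}A$ be the largest and the smallest value of $ai+bj$ over the monomials $\sq^i\st^j$ occurring in $A$. For a matrix over $\Q(q)$, let $\deg_q^+A$ be the largest order of a pole of an entry at $\infty$, and $\deg_q^-A$ the smallest order of vanishing of an entry at $0$. For Laurent polynomials these are the extreme exponents.

Our first result, Theorem \ref{theorem:L}, computes $\deg^\pm_{a,b}L_{n,m}(\beta)$ from the curve diagram of $\beta$, for all $a,b\geq0$ and $m\geq2$. The direction $(1,0)$ is Ito's theorem for $L_{n,m}$. The direction $(0,1)$ confirms his expectation: in a natural basis, the extreme degrees in $\st$ are $\binom m2$ times the classical supremum and infimum (Corollary \ref{cor:lengths}). The formula fails whenever $ab<0$ and $n\geq 4$.

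Our second result, Theorem \ref{theorem:one}, says that for even $m$ the leading terms do not cancel under the substitution $\sq=q^a$, $\st=q^b$ with $a,b>0$. In particular these one-variable representations are faithful.

Our third result, Theorem \ref{theorem:Q}, concerns the representation $\rho_{n,\lambda}$ defined by the $R$-matrix of the finite-dimensional irreducible $U_q(\fg)$-module of highest weight $\lambda\neq0$, where $\fg$ is simple. Unless $\lambda$ is one of the exceptional weights listed in Section \ref{sec:choice}, the span of $q$ in $\rho_{n,\lambda}(\beta)$ is comparable to the Garside length of $\beta$, and $\rho_{n,\lambda}$ is \emph{faithful for every $n$}. This covers:
\begin{itemize}
\item all non-trivial irreducible modules in types $B$, $D$, $E$ and $F$;
\item all highest weights with at least two non-zero Dynkin labels, such as that of the adjoint module of $\mathfrak{sl}_3$;
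\item the four-dimensional module of $\mathfrak{sp}_4$.
\end{itemize}
We know of no earlier example of a finite-dimensional module with this property.

One would like to have faithfulness for every $\lambda\neq0$, and we do not reach this. The exceptional weights are the highest weights of the symmetric powers of the vector representation of $\mathfrak{sl}_N$ and of its dual, together with some multiples of the first fundamental weight in types $C$ and $G_2$. We treat the $d$-th symmetric power for $\mathfrak{sl}_N$ when $d\geq2$ and $n\leq N$. We prove nothing about the Jones representation, whose faithfulness for $n=4$ follows from the recent preprint \cite{bbb}.

The key lemma below is a variant of the bigon argument of Bigelow \cite{big1}, which Zheng \cite{zhe} used to prove that $L_{n,m}$ is faithful. The labels on curve diagrams are those of Wiest \cite{wie} and Ito--Wiest \cite{iw}, and the length formulae for $m=2$ are used as input. We pass to quantum groups through hypergeometric integrals \cite{sv}, as Kohno \cite{koh2} did for $\mathfrak{sl}_2$. For the vector representations of orthogonal and symplectic algebras, the occurrence of a specialized LKB representation goes back to Zinno \cite{zin}.

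Section \ref{sec:Garside} recalls the two lengths. Section \ref{sec:Lawrence} describes Lawrence's representation and proves the key lemma. Section \ref{sec:quantum} finds homological representations inside quantum ones. The length formulae are stated and proved in Section \ref{sec:formula}.

\begin{convention}
Throughout, $n\geq2$.
\begin{itemize}
\item Braids act on the left. The generator $\sigma_i$ is the counterclockwise half twist, and counterclockwise winding is positive.
\item The sign of $\st$ is that of \cite{kra2}. The variables called $\sq,\st$ in \cite{ito} are our $\sq^{-1},-\st^{-1}$.
\item The quantum parameter is $q$. The invariant form on $\fg$ is normalized so that short roots have squared length $2$.
\item $\ord$ denotes the $2$-adic valuation.
\end{itemize}
\end{convention}

\section{Garside lengths}\label{sec:Garside}

Let $B_n^+$ be the monoid generated by $\Sigma=\{\sigma_1,\dots,\sigma_{n-1}\}$ and let $\Delta$ be the positive half twist on all strands. Put
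\[
\infc(\beta)=\max\{r\mid \Delta^{-r}\beta\in B_n^+\},\qquad
\supc(\beta)=\min\{r\mid \beta^{-1}\Delta^{r}\in B_n^+\}.
\]
The \emph{classical Garside length} $l_\Sigma$ is the word length with respect to the divisors of $\Delta$ in $B_n^+$.

The dual structure uses the set $\Sigma^*$ of band generators
\[
(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\qquad(i<j),
\]
which are the half twists along arcs in the lower half-plane. Replacing $\Sigma$ by $\Sigma^*$ and $\Delta$ by $\delta=\sigma_{n-1}\cdots\sigma_1$ defines $\infd$, $\supd$ and the \emph{dual Garside length} $l_{\Sigma^*}$. In either structure (see \cite[Section 2]{kra2} and \cite{bkl}),
\begin{equation}\label{eqn:length}
l(\beta)=\max\{0,\sup(\beta)\}-\min\{0,\inf(\beta)\}.
\end{equation}
Both generating sets are finite, so the two lengths are comparable. Since $B_n$ is torsion-free, a subgroup on which $l_{\Sigma^*}$ is bounded is trivial.

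\section{Lawrence's representation}\label{sec:Lawrence}

\subsection{Definition of the representations}

We need a version of Lawrence's construction \cite{law} in which the moving points are numbered. Let $D\subset\C$ be the closed disc with diameter $[0,n+1]$ and let $P=\{1,\dots,n\}$ be the set of punctures. Put $E=[1,n]$ and $E_i=(i,i+1)$. The \emph{walls} are the vertical segments going up from the punctures to $\partial D$.

Let $X_m$ be the space of $m$-tuples $(t_1,\dots,t_m)$ of distinct points of $D\setminus P$. A configuration is \emph{real} if all its points lie in $E$. A \emph{chamber} is a component of the set of real configurations, oriented as an open subset of $\mathbb{R}^m$.

Give a path between real configurations the weight
\[
\prod_r\sq_r^{\kappa_r}\prod_{r<s}\st^{\theta_{rs}},
\]
where $\kappa_r$ is the signed number of wall crossings of $t_r$, and $\pi\theta_{rs}$ is the net change of $\arg(t_r-t_s)$. These weights define a rank one local system over $\Z[\sq_1^{\pm1},\dots,\sq_m^{\pm1},\st^{\pm1}]$, trivialized on every chamber. Let $\cH_m$ be its Borel--Moore homology in degree $m$.

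The chambers form a basis of $\cH_m$. This is \cite[Lemma 3.1]{big2}, whose proof by vertical contraction applies unchanged to numbered points; see also \cite{ap}. The group $B_n$ acts on $\cH_m$, the action on the local system being trivial over configurations in $\partial D$.

Set all $\sq_r$ equal to $\sq$. For $\be=(e_1,\dots,e_{n-1})$ with $e_i\geq0$ and $\sum e_i=m$, let $U_\be$ be the sum of the chambers having $e_i$ points in $E_i$. The $U_\be$ span the invariants under renumbering, and they form the usual basis of the Borel--Moore homology of the unordered configuration space. \emph{Lawrence's representation} $L_{n,m}$ is the action of $B_n$ in this basis.

The multifork basis of \cite{ito} is obtained by multiplying each $U_\be$ by a product of quantum factorials in $\st$ and a unit not involving $\sq$ (compare \cite{ap}). So both bases give the same degrees in $\sq$. For the degrees in $\st$ it matters that we use $U_\be$.

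Let $a_1,a_2,b$ be positive integers. We write $K(a_1,a_2,b)$ for $\cH_2$ specialized at $\sq_r=q^{a_r}$, $\st=q^b$, in the basis of chambers. Let $\bar C$ be the chamber $C$ with the two points exchanged. If $a_1=a_2=a$, the classes $C\pm\bar C$, with $C\subset\{t_1<t_2\}$, are bases of subrepresentations $K^\pm(a,b)$. Thus $K^+(a,b)$ is a specialization of $L_{n,2}$.

\subsection{Curve diagrams and the intersection pairing}

Let $N_j$ be the vertical chord of $D$ through $j+\frac12$, for $1\leq j<n$. Represent $\beta$ by a diffeomorphism $\varphi$, and put $\Gamma=\varphi(E)$ and $\Gamma_i=\varphi(E_i)$. We choose $\varphi$ so that $\Gamma$ is transverse to the $N_j$ and the set
\[
\cX=\Gamma\cap(N_1\cup\dots\cup N_{n-1})
\]
is as small as possible. By the bigon criterion, $\Gamma$ is then \emph{taut}: no subarc of a $\Gamma_i$ is homotopic in $D\setminus P$, relative to its ends, to a segment of an $N_j$.

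A \emph{noodle} will mean a vertical chord very close to some $N_j$. The points of $\Gamma$ on it correspond to those on $N_j$, and $\Gamma$ is taut with respect to it.

Choose an isotopy $\varphi_s$ from the identity to $\varphi$ that fixes $\partial D$ but need not preserve $P$. For distinct points $x=\varphi(u)$ and $y=\varphi(u')$ of $\Gamma$, let $\pi\Theta(x,y)$ be the net change of $\arg(\varphi_s(u')-\varphi_s(u))$ for $0\leq s\leq1$. The function $\Theta$ is symmetric and extends continuously to $x=y$. If $u<u'$, then $\pi\Theta(x,y)$ is an argument of $y-x$.

When $y-x$ is not vertical, let $\theta(x,y)$ be the integer nearest to $\Theta(x,y)$. A point $x=\varphi(u)$ of $\Gamma$ on a noodle has two labels.
\begin{itemize}
\item The \emph{winding label} $\theta(x)$ is the integer nearest to $\Theta(x,x)$.
\item The \emph{wall-crossing label} $\kappa(x)$ is the signed number of wall crossings of the $\varphi$-image of a path from $\partial D$ to $u$ in the lower half-disc.
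\end{itemize}
Corresponding points on nearby noodles have the same labels, and two such points $x,y$ satisfy $\theta(x,y)=\theta(x)$.

Reflection in the vertical diameter of $D$ changes the signs of all labels. So every statement below about maxima has a counterpart about minima, and we prove only the former.

\begin{lemma}\label{lemma:pairing}
Let $\ell_1,\dots,\ell_m$ be distinct noodles, and let $C'$ be the chamber containing the tuple of their real points. For a chamber $C$, the coefficient of $C'$ in $\beta(C)$ is
\begin{equation}\label{eqn:pairing}
\sum\ \prod_r(-1)^{\theta(x_r)}\sq_r^{\kappa(x_r)}\prod_{r<s}\st^{\theta(x_r,x_s)},
\end{equation}
summed over the tuples $(x_1,\dots,x_m)\in\varphi(C)$ with $x_r\in\ell_r$.
\end{lemma}

\begin{proof}
The product $\ell_1\times\dots\times\ell_m$ is a compact submanifold of $X_m$ with boundary in $\partial X_m$. It meets $C'$ once and misses the other chambers. Hence the coefficient is its twisted intersection number with $\varphi(C)$.

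The intersection points are the tuples in the statement. Their signs are as stated, because $\Gamma$ crosses $\ell_r$ from left to right exactly when $\theta(x_r)$ is even.

The monomial at such a point is the weight of the following path. Go from $(\varphi^{-1}(x_r))_r$ to $\partial D$ in the lower half-disc, return along the $\varphi$-image of this path, and then slide along the noodles to the real axis. The exponent of $\sq_r$ is $\kappa(x_r)$ by definition. If the punctures are ignored, the first two parts are homotopic to the track of the isotopy. During the third part no difference $t_r-t_s$ is vertical. So the pair $r,s$ contributes $\st^{\theta(x_r,x_s)}$.
\end{proof}

The next lemma compares a pair of points with a single point. The two points need not lie on the same noodle or on the same $\Gamma_i$.

\begin{lemma}[Key lemma]\label{lemma:key}
Let $\ell$ be a noodle, $x\in\Gamma\cap\ell$ and $y\in\Gamma\setminus\ell$. There is a point $x'\in\Gamma\cap\ell$ with
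\[
\kappa(x')\geq\kappa(x),\qquad\theta(x')\geq\theta(x,y).
\]
If $x$ and $y$ lie on the same $\Gamma_i$ and $\theta(x)<\theta(x,y)$, then $x'$ can be chosen with $\kappa(x')>\kappa(x)$.
\end{lemma}

\begin{proof}
We use induction on the number of points of $\ell$ on the subarc of $\Gamma$ from $x$ to $y$. If $\theta(x)\geq\theta(x,y)$, take $x'=x$.

Otherwise put $\vartheta_1=\theta(x)+\frac12$. As $w$ moves along $\Gamma$ from $x$ to $y$, the number $\Theta(x,w)$ goes from below $\vartheta_1$ to above $\vartheta_1$. Let $z$ be the first point where it equals $\vartheta_1$. Then $z\in\ell$, and $z$ lies strictly between $x$ and $y$. Let $\gamma$ be the loop that follows $\Gamma$ from $x$ to $z$ and returns along $\ell$.

We claim that $\gamma$ has non-negative winding number about every point not on it. Consider the polar map
\[
(r,\vartheta)\longmapsto x\pm re^{\pi\sqrt{-1}\vartheta}\qquad(r\geq0),
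\]
with the plus sign if $y$ comes after $x$ on $\Gamma$. The subarc from $x$ to $z$ lifts to the simple path $w\mapsto(|w-x|,\Theta(x,w))$. This path meets the line $r=0$ only at its start, and it stays below the line $\vartheta=\vartheta_1$ until its end. Close it up along these two lines. The result is a simple closed curve that runs along its top edge in the direction of decreasing $r$. It is therefore the positively oriented boundary of a disc $\Omega$.

The polar map sends $\partial\Omega$ to $\gamma$, and it is an orientation-preserving local diffeomorphism on the interior of $\Omega$. So the winding number of $\gamma$ about a point is the number of its preimages in $\Omega$. This proves the claim.

The noodle meets no wall. Hence $\kappa(z)-\kappa(x)$ is the sum of the winding numbers of $\gamma$ about the punctures. Here a puncture $\varphi(p)$ lying on $\gamma$ is replaced by the image of a point just above $p$. Thus $\kappa(z)\geq\kappa(x)$.

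The vector from a point of $\ell$ to $y$ is never vertical. Hence $\theta(z,y)-\theta(x,y)$ is twice the winding number of $\gamma$ about $y$, and $\theta(z,y)\geq\theta(x,y)$. The inductive hypothesis for $z$ and $y$ now provides $x'$.

Suppose finally that $x,y\in\Gamma_i$. Then $\gamma$ avoids $P$. If $\kappa(z)=\kappa(x)$, the image of $\Omega$ also avoids $P$, so $\gamma$ is null-homotopic in the complement of $P$. This contradicts tautness. Hence $\kappa(x')\geq\kappa(z)>\kappa(x)$.
\end{proof}

\begin{lemma}\label{lemma:pair}
Let $a_1,a_2,b>0$, put $h=(a_1+a_2)\kappa+b\theta$, and let $H=\max_{\cX}h$. Points $x_1,x_2\in\Gamma$ on distinct noodles satisfy
\[
a_1\kappa(x_1)+a_2\kappa(x_2)+b\,\theta(x_1,x_2)\leq H.
\]
If equality holds and the points lie on the same $\Gamma_i$, then
\[
\kappa(x_1)=\kappa(x_2),\qquad\theta(x_1)=\theta(x_2)=\theta(x_1,x_2),\qquad h(x_1)=H.
\]
\end{lemma}

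\begin{proof}
Put $g_r=(a_1+a_2)\kappa(x_r)+b\,\theta(x_1,x_2)$. Lemma \ref{lemma:key} gives $g_r\leq h(x_r')\leq H$. The left side of the inequality is a weighted average of $g_1$ and $g_2$, so it is at most $H$.

In the case of equality, $g_1=g_2=H$, and so $\kappa(x_1)=\kappa(x_2)$. If $\theta(x_r)<\theta(x_1,x_2)$, the last part of Lemma \ref{lemma:key} gives $h(x'_r)>H$. If $\theta(x_r)>\theta(x_1,x_2)$, then $h(x_r)>H$. Both are impossible.
\end{proof}

\section{Quantum representation}\label{sec:quantum}

\subsection{Quantum representations and the KZ equation}

Let $\fg$ be a complex simple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl vector $\varrho$. Let $V$ be the irreducible module with dominant integral highest weight $\lambda\neq0$ and highest weight vector $v_0$.

The corresponding $U_q(\fg)$-module has a braiding given by the $R$-matrix. We rescale it so that it fixes $v_0\otimes v_0$. Its entries then lie in $\Q(q)$. In any fixed basis of the $n$-th tensor power we obtain a matrix representation $\rho_{n,\lambda}$ of $B_n$.

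Let $\Omega\in\fg\otimes\fg$ be the Casimir tensor and put $T=(\lambda,\lambda)-\Omega$ on $V\otimes V$. The Knizhnik--Zamolodchikov (KZ) equation for $V^{\otimes n}$ is
\begin{equation}\label{eqn:KZ}
d\psi=\eta\sum_{k<l}T_{kl}\,\psi\;d\log(z_k-z_l).
\end{equation}
We use the Drinfeld--Kohno theorem \cite{dri,koh1} in the following form \cite{nt}: for irrational real $\eta$, the monodromy representation of \eqref{eqn:KZ} is equivalent to $\rho_{n,\lambda}$ at $q=e^{\pi\sqrt{-1}\eta}$. This fixes a choice between $q$ and $q^{-1}$, on which Theorem \ref{theorem:Q} does not depend.

\subsection{Homological subrepresentations}

Let $J$ be a set of nodes of the Dynkin diagram with $(\lambda,\alpha_j)=0$ for $j\in J$. Let $\fl$ be the corresponding Levi subalgebra, containing the whole Cartan subalgebra. For $i\notin J$, let $\fu_i$ be the span of the negative root vectors $f_\gamma$ with $\gamma\in\alpha_i+\sum_{j\in J}\Z\alpha_j$. It is an irreducible $\fl$-module of highest weight $-\alpha_i$.

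\begin{proposition}\label{prop:embed}
Let $i,i'$ be nodes such that $a_1=(\lambda,\alpha_i)$ and $a_2=(\lambda,\alpha_{i'})$ are positive. Let $\xi\in\fu_i\otimes\fu_{i'}$ be a non-zero $\fl$-highest weight vector of weight $-\nu$, and suppose that
\[
b=(\varrho,\nu)-\tfrac12(\nu,\nu)>0.
\]
Then $\rho_{n,\lambda}$ has a subrepresentation isomorphic over $\Q(q)$ to
\begin{enumerate}
\item $K(2a_1,2a_2,b)$, if $i\neq i'$;
\item $K^+(2a_1,b)$, if $i=i'$ and $\xi$ is symmetric;
\item $K^-(2a_1,b)$, if $i=i'$ and $\xi$ is antisymmetric.
\end{enumerate}
\end{proposition}

If $\nu=\gamma_1+\dots+\gamma_p$ is written as a sum of simple roots, then
\begin{equation}\label{eqn:b}
b=-\sum_{r<s}(\gamma_r,\gamma_s).
\end{equation}
In particular $b$ is an integer.

\begin{proof}
Write $\xi=X\otimes Y$, with summation understood. A superscript indicates the tensor factor on which an element acts. For $1\leq k,l\leq n$ put
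\[
\xi_{kl}=X^{(k)}Y^{(l)}v_0^{\otimes n},\qquad\xi'_k=Y^{(k)}X^{(k)}v_0^{\otimes n}.
\]

\emph{Step 1: the action of $T$.} We have
\[
\Omega=\Omega^{\fl}+\sum_\gamma(e_\gamma\otimes f_\gamma+f_\gamma\otimes e_\gamma),
\]
where $\gamma$ runs over the positive roots outside $\fl$ and $(e_\gamma,f_\gamma)=1$. The line $\C v_0$ is an $\fl$-module. So for $f_{\gamma'}\in\fu_i$, the vector $e_\gamma f_{\gamma'}v_0$ is $a_1v_0$ if $\gamma=\gamma'$, and is zero otherwise by weights. In particular $X\mapsto Xv_0$ is injective on $\fu_i$. The same holds for $\fu_{i'}$, with $a_2$ in place of $a_1$.

The Casimir element of $\fl$ acts on a module of highest weight $\mu$ by $(\mu,\mu+2\varrho_\fl)$. It follows that $\Omega^\fl$ acts on $\xi$ by
\[
\tfrac12\bigl[(\nu,\nu-2\varrho_\fl)-(\alpha_i,\alpha_i-2\varrho_\fl)-(\alpha_{i'},\alpha_{i'}-2\varrho_\fl)\bigr].
\]
Here $\varrho_\fl$ may be replaced by $\varrho$, because $\nu-\alpha_i-\alpha_{i'}$ is a combination of roots of $\fl$. So this scalar is $-b$. Hence $T(v_0\otimes v_0)=0$ and
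\begin{align*}
T(Xv_0\otimes v_0)&=a_1(Xv_0\otimes v_0-v_0\otimes Xv_0),\\
T(Yv_0\otimes v_0)&=a_2(Yv_0\otimes v_0-v_0\otimes Yv_0),\\
T(Xv_0\otimes Yv_0)&=(a_1+a_2+b)\,Xv_0\otimes Yv_0-a_1\,v_0\otimes XYv_0-a_2\,YXv_0\otimes v_0.
\end{align*}
The operator $T$ commutes with the flip and with the diagonal action of $\fg$. Therefore the identity
\[
XYv_0\otimes v_0=(X\otimes1+1\otimes X)(Yv_0\otimes v_0)-Yv_0\otimes Xv_0
\]
determines $T(XYv_0\otimes v_0)$, and $T(YXv_0\otimes v_0)$ is determined in the same way. Thus every $T_{kl}$ acts on the family $\{\xi_{kl},\xi'_k\}$ by universal formulae whose coefficients are linear forms in $(a_1,a_2,b)$.

\emph{Step 2: solutions of the KZ equation.} Step 1 also applies to the Verma module of $\mathfrak{sl}_3$ with Dynkin labels $(a_1/b,a_2/b)$, taking $J=\emptyset$ and $\xi=f_1\otimes f_2$. Its parameters are $(a_1/b,a_2/b,1)$, and there the vectors $\xi_{kl},\xi'_k$ are a basis of a weight space. The linear map sending them to the vectors of the same names in $V^{\otimes n}$ carries solutions of the KZ equation with parameter $\eta b$ to solutions of \eqref{eqn:KZ}.

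The integral formula of Schechtman and Varchenko \cite{sv} for $\mathfrak{sl}_3$ now shows that $\psi_C=\int_C\Phi\,\omega\,dt_1dt_2$ solves \eqref{eqn:KZ} for every twisted cycle $C$, where
\begin{gather*}
\Phi=(t_1-t_2)^{\eta b}\prod_k(t_1-z_k)^{\eta a_1}(t_2-z_k)^{\eta a_2},\\
\omega=\sum_{k\neq l}\frac{\xi_{kl}}{(t_1-z_k)(t_2-z_l)}+\sum_k\left(\frac{\xi_{kk}}{(t_1-t_2)(t_2-z_k)}+\frac{\xi'_k}{(t_2-t_1)(t_1-z_k)}\right).
\end{gather*}

Take $\eta>0$ irrational and use the base point $z_k=k$. On a chamber, choose the branch of $\Phi$ with first factor $|t_1-t_2|^{\eta b}$ and with $\arg(t_r-z_k)\in\{0,-\pi\}$. Continuation of $\Phi$ along a path multiplies it by the weight of the path, evaluated at $\sq_r=q^{2a_r}$, $\st=q^b$, $q=e^{\pi\sqrt{-1}\eta}$.

As $\eta$ is irrational, chambers can be regularized to compact twisted cycles \cite[Section 3.2]{ak}. As all exponents are positive, the regularized integrals are the absolutely convergent integrals over the chambers. Moving the $z_k$ along a braid carries the cycle along with it. So $C\mapsto\psi_C$ is a $B_n$-equivariant map from $K(2a_1,2a_2,b)$, at this value of $q$, to the solution space of \eqref{eqn:KZ}.

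\emph{Step 3: injectivity.} For $k\neq l$ put
\[
I_{kl}(C)=\int_C\frac{\Phi\,dt_1dt_2}{(t_1-k)(t_2-l)}.
\]
Let $C$ be a chamber and let $\eta\to0$. Away from the point $(k,l)$ the integrand has at most one pole, which contributes $O(1/\eta)$. Hence $\eta^2a_1a_2I_{kl}(C)$ tends to the sign of $(t_1-k)(t_2-l)$ on $C$ if $(k,l)$ is a vertex of $C$, and to $0$ otherwise.

Regard a linear combination of chambers as a step function supported in $[1,n]^2$. The limiting map sends it to its mixed second differences at the lattice points off the diagonal. This map is injective. Indeed, each chamber in $\{t_1<t_2\}$ has an upper left corner $(k,l)$ with $k<l$. The second difference there determines the value on that chamber from the values on chambers with larger $l-k$. The region $\{t_1>t_2\}$ is treated symmetrically. So $C\mapsto(I_{kl}(C))_{k\neq l}$ is injective for small $\eta$.

The component of $\psi_C$ with non-highest weights exactly in the factors $k$ and $l$ is
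\[
I_{kl}(C)\,\xi_{kl}+I_{lk}(C)\,\xi_{lk}.
\]
In case (1) the vectors $\xi_{kl}$ and $\xi_{lk}$ are independent, so $C\mapsto\psi_C$ is injective. In cases (2) and (3) we have $\xi_{lk}=\pm\xi_{kl}\neq0$, and $I_{lk}=\pm I_{kl}$ on $K^\pm$. So the map is injective on $K^\pm$.

\emph{Step 4: the field of definition.} Choose a small $\eta$ for which $e^{\pi\sqrt{-1}\eta}$ is transcendental. This embeds $\Q(q)$ in $\C$. By the Drinfeld--Kohno theorem there is an injective intertwiner over $\C$. Intertwiners are the solutions of linear equations over the infinite field $\Q(q)$, and injectivity is a Zariski open condition. So there is an injective intertwiner over $\Q(q)$.
\end{proof}

\subsection{Choice of the vector $\xi$}\label{sec:choice}

We call $\lambda$ \emph{exceptional} in the following cases, where $d\geq1$:
\begin{itemize}
\item $\fg$ has type $A_r$ and $\lambda=d\omega_1$ or $d\omega_r$;
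\item $\fg$ has type $C_r$, $\lambda=d\omega_1$ and $\ord d<\ord(r-1)$;
\item $\fg$ has type $G_2$, $\lambda=d\omega_1$ and $d$ is odd.
\end{itemize}
In the last two cases $\omega_1$ is the highest weight of the module of dimension $2r$, respectively $7$. The second case does not occur for even $r$.

\begin{lemma}\label{lemma:choice}
If $\lambda\neq0$ is not exceptional, then $\rho_{n,\lambda}$ contains some $K(a_1,a_2,b)$, some $K^+(a,b)$, or some $K^-(a,b)$ with $\ord a\geq\ord b$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ has at least two non-zero labels. Choose nodes $i\neq i'$ with non-zero labels such that the $p\geq0$ nodes between them have label zero. Let $J$ be the set of these $p$ nodes, and let $\nu$ be the sum of the simple roots along the whole path.

The weight space of weight $-\nu$ in $\fu_i\otimes\fu_{i'}$ has dimension $p+1$, with one basis vector for each edge at which the path can be cut. Each $e_j$, $j\in J$, maps it to a one-dimensional weight space. So it contains a non-zero highest weight vector. We have $b>0$ by \eqref{eqn:b}, and Proposition \ref{prop:embed}(1) applies.

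Now let $\lambda=d\omega_i$. We take $i'=i$ and choose a subdiagram $J\cup\{i\}$.

If $i$ has two neighbours $j,j'$, put $J=\{j,j'\}$. Then $\fu_i$ is a tensor product of non-trivial irreducible modules for two copies of $\mathfrak{sl}_2$. In the tensor square of each factor, the second highest component is antisymmetric. The product of the highest weight vectors of these two components is a symmetric $\xi$ with $\nu=2\alpha_i+\alpha_j+\alpha_{j'}$. Since $2(\alpha_i,\alpha_j)\leq-(\alpha_i,\alpha_i)$, and likewise for $j'$, formula \eqref{eqn:b} gives $b\geq(\alpha_i,\alpha_i)>0$.

If $i$ is an end node, we use the table below. Here $\epsilon_1$ is the first standard coordinate for the subdiagram. The vector $\xi$ is the invariant bilinear form, except in the third row, where it generates the three-dimensional summand of $S^2\fu_i$. In $G_2$ the root $\alpha_1$ is short.
\[
\begin{array}{l|l|l|l|l}
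\text{subdiagram, node }i&\fu_i&\nu&\xi&b\\ \hline
\mathfrak{so}_N\ (N\geq5),\text{ vector node}&\C^{N-2}&2\epsilon_1&\text{sym.}&(N-4)(\epsilon_1,\epsilon_1)\\
F_4,\text{ short end}&\text{spin of }\mathfrak{so}_7&\epsilon_1&\text{sym.}&10\\
G_2,\text{ long node}&S^3\C^2&2\alpha_1+2\alpha_2&\text{sym.}&4\\
C_r\ (r\geq2),\text{ first node}&\C^{2r-2}&2\epsilon_1&\text{antisym.}&2r-2\\
G_2,\text{ short node}&\C^2&2\alpha_1+\alpha_2&\text{antisym.}&4
\end{array}
\]
The first row covers all end nodes in types $D$ and $E$, and the long end nodes of $B_r$, $C_r$ and $F_4$. The fourth row with $r=2$ covers the short end node in type $B$. So all end nodes outside type $A$ are covered.

In the last two rows $\alpha_i$ is short, and we obtain $K^-(2d,b)$. The inequality $\ord(2d)\geq\ord b$ fails exactly for the exceptional weights.
\end{proof}

\section{The length formulae}\label{sec:formula}

\subsection{Preliminary calculations}

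We first express the known results for $m=2$ in our basis. For $i<j$ let $v_{ij}$ be the class of all two-point configurations on the arc from $i$ to $j$ in the lower half-disc. It is the sum of the $U_\be$ with $\be$ supported in $\{i,\dots,j-1\}$. This is a change of basis over $\Z$, so it preserves all degrees.

For $\beta=\sigma_k$, the arcs $\Gamma_{k-1},\Gamma_k,\Gamma_{k+1}$ cross $N_k$ with labels $(\kappa,\theta)=(0,0),(1,1),(1,0)$. All other labels are $(0,0)$, and each $\theta(x,y)$ is $0$ or $1$. For $i<k$ and $j>k+1$, Lemma \ref{lemma:pairing} gives
\begin{align*}
\sigma_kv_{k,k+1}&=\st\sq^2v_{k,k+1},\qquad\sigma_kv_{ik}=v_{i,k+1},\qquad\sigma_kv_{kj}=v_{k+1,j},\\
\sigma_kv_{k+1,j}&=\sq v_{kj}+(1-\sq)v_{k+1,j}+(\sq^2-\sq)v_{k,k+1},\\
\sigma_kv_{i,k+1}&=\sq v_{ik}+(1-\sq)v_{i,k+1}+\st(\sq^2-\sq)v_{k,k+1},
\end{align*}
and the other $v_{ij}$ are fixed. These are the LKB matrices.

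\begin{proposition}[Krammer \cite{kra2}, Ito--Wiest \cite{iw}]\label{prop:known}
For every braid $\beta$,
\begin{align*}
\deg^+_{0,1}L_{n,2}(\beta)&=\supc(\beta),&\deg^-_{0,1}L_{n,2}(\beta)&=\infc(\beta),\\
\deg^+_{1,0}L_{n,2}(\beta)&=2\supd(\beta),&\deg^-_{1,0}L_{n,2}(\beta)&=2\infd(\beta).
\end{align*}
\end{proposition}

\begin{proof}
Number the punctures from right to left, which does not affect $\supc$ or $\infc$. Krammer's basis $x_{ij}$ is then related to ours by $v_{ij}=x_{ij}+(1-\sq)\sum_{i<k<j}x_{kj}$ \cite[Section 3]{kra2}. This change of basis and its inverse do not involve $\st$. The first line follows from \cite[Theorem C(b)]{kra2} and the fact, proved in the same paper, that $\Delta$ acts as $\st$ times a matrix not involving $\st$.

The $v_{ij}$ are the standard forks of \cite{iw}, up to factors not involving $\sq$ and a reflection of the disc. So the second line is \cite[Theorem 1.1]{iw}.
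\end{proof}

We also need to know that the winding label is not too small where the wall-crossing label is largest.

\begin{lemma}\label{lemma:top}
Some $x\in\cX$ satisfies $\kappa(x)=\max_\cX\kappa$ and $\theta(x)>\frac2n\kappa(x)-1$.
\end{lemma}

\begin{proof}
We first show that every $x=\varphi(u)\in\Gamma_i\cap N_j$ satisfies
\begin{equation}\label{eqn:sum}
\sum_{p\in P}\theta(x,p)=2\kappa(x)+j-i.
\end{equation}
Put $f_s(w)=\prod_{p}(\varphi_s(w)-\varphi_s(p))$ and $f=f_0$. For $w\in\partial D$, the net change of $\arg f_s(w)$ over $0\leq s\leq1$ is zero. Indeed, the factors stay in a half-plane and are only permuted.

Join $\partial D$ to $u$ by a path in the lower half-disc. It follows that $\pi\sum_p\Theta(x,p)$ is the change of $\arg f$ along the $\varphi$-image of this path, minus its change along the path itself. Sliding $x$ along $N_j$ to the real axis turns $\Theta$ into $\theta$ and gives
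\[
\pi\sum_p\theta(x,p)=2\pi\kappa(x)+\arg f(j+\tfrac12)-\arg f(u).
\]
Here $\arg f$ is a branch on the complement of the walls. The last difference is $\pi(j-i)$, which proves \eqref{eqn:sum}.

Now take $x$ with maximal $\kappa$. Since $|j-i|<n$, some puncture $p$ has $\theta(x,p)>\frac2n\kappa(x)-1$. Lemma \ref{lemma:key} with $y=p$ gives the required point.
\end{proof}

\subsection{Length formulae for Lawrence's representation}

\begin{theorem}\label{theorem:L}
Let $m\geq2$, $a,b\geq0$ and $\beta\in B_n$. Then
\begin{align*}
\deg^+_{a,b}L_{n,m}(\beta)&=\max_{x\in\cX}\Bigl(ma\,\kappa(x)+\tbinom m2b\,\theta(x)\Bigr),\\
\deg^-_{a,b}L_{n,m}(\beta)&=\min_{x\in\cX}\Bigl(ma\,\kappa(x)+\tbinom m2b\,\theta(x)\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
Both sides are continuous in $(a,b)$, so we may assume $a,b>0$. Apply Lemma \ref{lemma:pair} with $a_1=a_2=a/(m-1)$. The right side of the first formula is then $\binom m2H$.

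A term of \eqref{eqn:pairing} has weighted degree
\[
\sum_{r<s}\Bigl(\tfrac a{m-1}\kappa(x_r)+\tfrac a{m-1}\kappa(x_s)+b\,\theta(x_r,x_s)\Bigr)\leq\tbinom m2H.
\]
This gives the upper bound for every entry.

Choose $x\in\Gamma_i\cap N_j$ with $h(x)=H$. Let $U_\be$ have all its points in $E_i$, and take all $m$ noodles close to $N_j$. The corresponding entry of $L_{n,m}(\beta)$ is the sum \eqref{eqn:pairing} over all tuples with $x_r\in\Gamma_i\cap\ell_r$. The $m$ copies of $x$ give a term of degree $\binom m2H$.

In any term of this degree, every pair attains equality in Lemma \ref{lemma:pair}. So all the $x_r$ have the same labels $(\kappa,\theta)$, and all the $\theta(x_r,x_s)$ equal $\theta$. The term is therefore
\begin{equation}\label{eqn:top}
(-1)^{m\theta}\,\sq^{m\kappa}\,\st^{\binom m2\theta}.
\end{equation}
Since $m\geq2$, the monomial determines $\theta$, and hence the sign. So these terms do not cancel.
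\end{proof}

\begin{corollary}\label{cor:lengths}
Let $m\geq2$ and $A=L_{n,m}(\beta)$. Then
\begin{enumerate}
\item $\deg^+_{0,1}A=\binom m2\supc(\beta)$ and $\deg^-_{0,1}A=\binom m2\infc(\beta)$;
\item $\binom m2l_\Sigma(\beta)=\max\{0,\deg^+_{0,1}A\}-\min\{0,\deg^-_{0,1}A\}$;
\item $\deg^+_{1,0}A=m\supd(\beta)$ and $\deg^-_{1,0}A=m\infd(\beta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Compare Theorem \ref{theorem:L} for $m=2$ with Proposition \ref{prop:known}. The extreme values of $\theta$ on $\cX$ are $\supc(\beta)$ and $\infc(\beta)$, and those of $\kappa$ are $\supd(\beta)$ and $\infd(\beta)$. Now apply Theorem \ref{theorem:L} for general $m$, together with \eqref{eqn:length}.
\end{proof}

Part (3) is Ito's theorem. The representation $W_{n,m}$ on null vectors of the generic Verma module is isomorphic to $L_{n,m}$, with $\sq=s^{-2}$ and $\st=q^2$ in the notation of \cite[Section 4]{ito}. So in the basis corresponding to the $U_\be$, its extreme degrees in $q$ are $m(m-1)$ times the classical supremum and infimum.

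\begin{remark}
Directions with $a,b\leq0$ are covered by exchanging $\deg^+$ and $\deg^-$. No other direction can be added when $n\geq4$. For $\beta=\sigma_1^N\sigma_3^N$, the labels stay within a bounded distance of the segment from $(0,0)$ to $(N,N)$. The diagonal entries of $L_{n,m}(\beta)$ are
\[
\pm\sq^{N(e_1+e_3)}\st^{N\left(\binom{e_1}2+\binom{e_3}2\right)}.
\]
If $a>0>b$, one of the entries with $(e_1,e_3)=(m-1,1)$ or $(1,0)$ exceeds the bound of Theorem \ref{theorem:L} for large $N$. If $a<0<b$, use $\beta^{-1}$.
\end{remark}

We now specialize to one variable.

\begin{theorem}\label{theorem:one}
Let $a,a_1,a_2,b$ be positive integers. Let $K$ and $(A,B)$ be one of the following:
\begin{enumerate}
\item $L_{n,m}$ at $\sq=q^a$, $\st=q^b$, with $m\geq2$ even, and $(A,B)=(ma,\binom m2b)$;
\item $K(a_1,a_2,b)$, and $(A,B)=(a_1+a_2,b)$;
\item $K^-(a,b)$ with $\ord a\geq\ord b$, and $(A,B)=(2a,b)$.
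\end{enumerate}
Then every braid $\beta$ satisfies
\begin{align*}
\deg_q^+K(\beta)&=\max_\cX(A\kappa+B\theta)\ \geq\ (A+\tfrac{2B}n)\supd(\beta)-B,\\
\deg_q^-K(\beta)&=\min_\cX(A\kappa+B\theta)\ \leq\ (A+\tfrac{2B}n)\infd(\beta)+B.
\end{align*}
In particular, $K$ is faithful.
\end{theorem}

\begin{proof}
In case (1) the terms \eqref{eqn:top} are all positive, so they cannot cancel after specialization.

In cases (2) and (3), Lemmas \ref{lemma:pairing} and \ref{lemma:pair} bound the degree of every entry by $H=\max_\cX(A\kappa+B\theta)$. Let this maximum be attained on $\Gamma_i\cap N_j$. Let $C$ and $C'$ be the chambers with $t_1<t_2$ and both points in $E_i$, respectively $E_j$.

The coefficient of $C'$ in $\beta(C+\bar C)$ is the sum \eqref{eqn:pairing} over all pairs $x_r\in\Gamma_i\cap\ell_r$. Terms of degree $H$ exist, as before. By Lemma \ref{lemma:pair}, each has $\theta(x_1)=\theta(x_2)$ and so equals $+q^H$. This settles case (2).

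A pair belongs to $\varphi(C)$ or to $\varphi(\bar C)$ according as $\theta(x_1,x_2)$ is even or odd. So for $\beta(C-\bar C)$ the terms of degree $H$ are $(-1)^\theta q^H$, where $2a\kappa+b\theta=H$. Two solutions of this equation satisfy $2a(\kappa-\kappa')=b(\theta'-\theta)$. As $\ord a\geq\ord b$, the difference $\theta'-\theta$ is even. So all these terms have the same sign, which settles case (3).

The inequalities follow from Lemma \ref{lemma:top}, since $\max_\cX\kappa=\supd(\beta)$. They show that $l_{\Sigma^*}$ is bounded on the kernel of $K$. Hence the kernel is trivial.
\end{proof}

\subsection{Length estimate for quantum representations}

\begin{theorem}\label{theorem:Q}
Let $\fg$ be a complex simple Lie algebra and $\lambda\neq0$ a dominant integral weight. Assume that either
\begin{enumerate}
\item $\lambda$ is not exceptional and $n\geq2$ is arbitrary, or
\item $\fg=\mathfrak{sl}_N$, $\lambda=d\omega_1$ with $d\geq2$, and $2\leq n\leq N$.
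\end{enumerate}
Then there is a constant $c>0$ such that every $\beta\in B_n$ satisfies
\[
c^{-1}\,l_{\Sigma^*}(\beta)-c\ \leq\ \deg_q^+\rho_{n,\lambda}(\beta)-\deg_q^-\rho_{n,\lambda}(\beta)\ \leq\ c\,l_{\Sigma^*}(\beta).
\]
The representation $\rho_{n,\lambda}$ is faithful, and no non-trivial braid acts as a scalar.
\end{theorem}

\begin{proof}
Under matrix multiplication, $\deg_q^+$ is subadditive and $\deg_q^-$ is superadditive. This gives the upper bound. It also shows the following. If $K$ is a subrepresentation of $\rho$, then $K(\beta)=G\rho(\beta)F$ for fixed matrices $F$ and $G$. Hence
\[
\deg_q^+\rho(\beta)\geq\deg_q^+K(\beta)-c_0,\qquad\deg_q^-\rho(\beta)\leq\deg_q^-K(\beta)+c_0,
\]
with $c_0$ independent of $\beta$.

Assume (1). The representation $\rho_{n,\lambda}$ contains the trivial representation, on $v_0^{\otimes n}$. By Lemma \ref{lemma:choice} it also contains a representation $K$ covered by Theorem \ref{theorem:one}. Using both, we find a constant $c_1$ with
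\begin{align*}
\deg_q^+\rho_{n,\lambda}(\beta)&\geq(A+\tfrac{2B}n)\max\{0,\supd(\beta)\}-c_1,\\
\deg_q^-\rho_{n,\lambda}(\beta)&\leq(A+\tfrac{2B}n)\min\{0,\infd(\beta)\}+c_1.
\end{align*}
The lower bound follows from \eqref{eqn:length}.

Assume (2). We compare $V=S^d\C^N$ with the $\mathfrak{sl}_{d+2}$-module $V'=\Lambda^d\C^{d+2}$, whose highest weight $\omega_d$ is not exceptional. We use Howe duality \cite{how}, which Toledano Laredo \cite{tl} applied to the KZ equation.

The spaces $V^{\otimes n}$ and $V'^{\otimes n}$ are the weight spaces of weight $(d,\dots,d)$ for $\GL_n$ in $S(\C^N\otimes\C^n)$ and in $\Lambda(\C^{d+2}\otimes\C^n)$. Let $\mathsf E_{kl}$ be the matrix units of $\mathfrak{gl}_n$. Writing them as differential operators gives
\[
T_{kl}=d^2+d-\mathsf E_{kl}\mathsf E_{lk}\ \text{ on }V^{\otimes n},\qquad T_{kl}=\mathsf E_{kl}\mathsf E_{lk}\ \text{ on }V'^{\otimes n}.
\]
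Permutations of the tensor factors act as the permutation matrices of $\GL_n$, up to a sign character.

Since $N\geq n$, every irreducible polynomial $\GL_n$-module occurs in $S(\C^N\otimes\C^n)$. So the KZ system of $V'$ with parameter $-\eta$, twisted by a rank one system, embeds in a sum of copies of the KZ system of $V$ with parameter $\eta$. Apply the Drinfeld--Kohno theorem and Step 4 of Proposition \ref{prop:embed}. We find that $\rho_{n,\omega_d}$, with $q$ inverted and twisted by a character $\sigma_i\mapsto\pm q^{d^2+d}$, embeds in a sum of copies of $\rho_{n,\lambda}$. Neither the inversion nor the twist changes $\deg_q^+-\deg_q^-$. So the lower bound follows from case (1).

Finally, a braid that acts as a scalar acts as the identity, because it fixes $v_0^{\otimes n}$. By the lower bound, $l_{\Sigma^*}$ is bounded on the subgroup of such braids. This subgroup is therefore trivial.
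\end{proof}

Since no non-trivial braid acts as a scalar, faithfulness does not depend on the normalization of the $R$-matrix.

\begin{remark}
For the exceptional weights in types $C$ and $G_2$, Proposition \ref{prop:embed} still produces a subrepresentation $K^-(a,b)$. Its leading terms can then have opposite signs, and our argument does not exclude their cancellation. For the exceptional weights in type $A$ there is no vector $\xi$ with $b>0$. Apart from case (2) of Theorem \ref{theorem:Q} and its dual, we leave these weights open.
\end{remark}

\end{document}
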